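\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IX}{\mathbb{X}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\dW}{\dot{\mathrm{W}}}
\newcommand{\dX}{\dot{\mathrm{X}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
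\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\re}{Re}

\title[Interpolation on Gromov hyperbolic domains]{Interpolation theory for Sobolev functions on Gromov hyperbolic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that homogeneous Sobolev spaces of smoothness between $0$ and $1$ on a bounded Gromov hyperbolic domain, with or without a Dirichlet condition on part of the boundary, interpolate by the same rules as on $\R^d$. This covers all bounded quasiconformal images of a ball and, with constants independent of the domain, all bounded simply connected planar domains. Such domains need not admit an extension operator, a doubling property or a Poincar\'e inequality. We also obtain the DeVore--Scherer formula for the $K$-functional and the $\W^{1,p}$-estimates of Meyers and Gr\"oger. The main tool is a linear decomposition into functions with localized gradients. Its existence characterizes Gromov hyperbolicity.
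\end{abstract}

\maketitle

\section{Introduction and main results}

Much of the theory of elliptic and parabolic equations with rough coefficients and mixed boundary conditions starts from Gr\"oger's theorem~\cite{Gr}: a divergence form operator, which is invertible on the energy space by the Lax--Milgram lemma, stays invertible on $\W^{1,p}$ for $p$ near $2$. This follows as soon as the Sobolev spaces that carry the boundary conditions form an interpolation scale~\cite{BMMM,HJKR}. For this reason, and for applications to quasilinear problems, one wants to know how irregular a domain $O\subseteq\R^d$ can be before the usual interpolation identities break down.

Interpolation in integrability was established in \cite{ABHR,BMMM,HJKR}, and Bechtel and Egert~\cite{BE} developed the theory in smoothness and integrability simultaneously. These works allow a very rough Dirichlet part $D\subseteq\partial O$. On the Neumann part $\partial O\setminus D$ they need functions to extend to $\R^d$, which is guaranteed by Lipschitz charts or by Jones' uniformity condition~\cite{Jo}. Some results avoid extension operators. They assume doubling and Poincar\'e inequalities at all small scales~\cite{Ba}, or partitions into John domains at all small scales~\cite{DD}, or they put a degenerate weight on the gradient~\cite{ADD}. None of these applies to the Neumann problem on a general Jordan domain.

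We replace the extension property by Gromov hyperbolicity. This condition is invariant under quasiconformal maps and allows slits, outward cusps, rooms and passages. Koskela, Rajala and Zhang~\cite{KZ,KRZ} proved that $\W^{1,\infty}(O)$ is dense in $\W^{1,p}(O)$ on such domains. We show that the entire homogeneous Sobolev scale is a retract of a standard scale built on $\R^d$. The coretraction is not an extension operator. It cuts a function into pieces, each of which is reassembled with a gradient supported near a single Whitney cube.

\subsection{Geometric setting}\label{ss:setting}

Throughout, $O\subseteq\R^d$, $d\ge2$, is a bounded domain and $\delta(x)\coloneqq\dist(x,\partial O)$. The domain is \emph{Gromov hyperbolic} if its quasihyperbolic metric $k$, with length element $|\mathrm dx|/\delta(x)$, is hyperbolic in the sense of Gromov. We measure this by a constant $h$, see \eqref{eq:hyp}. Examples are uniform and inner uniform domains, their quasiconformal images, and all finitely connected planar domains~\cite{BHK}. For simply connected planar domains $h$ is an absolute constant by Koebe's distortion theorem.

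The Dirichlet part is any closed set $D\subseteq\partial O$, possibly empty. We fix a Whitney cube $Q_0$ and associate with $D$ a family $\cD$ of Whitney cubes. Informally, these are the cubes met on the way from $Q_0$ to $D$, see Definition~\ref{def:shadow}.

\subsection{Main results}

Let $\X$ denote either $\H$ (Bessel potential spaces) or $\W$ (fractional Sobolev spaces). For $s\in[0,1]$ and $p\in(1,\infty)$ the homogeneous spaces $\dX^{s,p}(O)$ are defined intrinsically in Section~\ref{ss:spaces}, by summing local seminorms over Whitney cubes. In particular, $\dW^{1,p}(O)$ is the space of all functions with $\nabla f\in\rL^p(O)$, modulo constants. We use this last notation also for $p=1$ and $p=\infty$. The Dirichlet condition in $\dX^{s,p}_D(O)$ is imposed by a Hardy term on $\cD$. For $s=1$ this gives the completion of the functions that vanish near $D$, provided that Hardy's inequality
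\begin{equation}\tag{$\mathrm H_p$}\label{eq:H}
 \sum_{Q\in\cD}\ell(Q)^{d-p}|f_Q|^p\le C\|\nabla f\|_p^p
\end{equation}
holds for all $f\in\W^{1,p}_{\mathrm{loc}}(O)$ that vanish near $D$, see Proposition~\ref{prop:ident}. Here, $\ell(Q)$ is the side length of $Q$ and $f_Q$ is the mean of $f$ on $Q$. In Appendix~\ref{app} we verify \eqref{eq:H} under a thickness condition on $D$, and for finite unions of boundary arcs of an arbitrary Jordan domain.

\begin{theorem}\label{thm:main}
Let $O$ be Gromov hyperbolic and let $D\subseteq\partial O$ be closed. Let $p_0,p_1\in(1,\infty)$, $s_0,s_1\in[0,1]$, $\theta\in(0,1)$, and put
\[
 \frac1p\coloneqq\frac{1-\theta}{p_0}+\frac\theta{p_1},\qquad s\coloneqq(1-\theta)s_0+\theta s_1 .
\]
Then
\begin{align}
 [\dX^{s_0,p_0}_D(O),\dX^{s_1,p_1}_D(O)]_\theta&=\dX^{s,p}_D(O),\tag{a}\label{eq:a}\\
 (\dX^{s_0,p_0}_D(O),\dX^{s_1,p_1}_D(O))_{\theta,p}&=\dW^{s,p}_D(O),\tag{b}\label{eq:b}
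\end{align}
where in \eqref{eq:a} for $\X=\W$ we require $s_0,s_1\in(0,1)$ or $s_0=s_1$, and in \eqref{eq:b} for $\X=\H$ we require $s_0\ne s_1$. The norms are equivalent with constants that depend on $O$ and $D$ only through $d$ and $h$.
\end{theorem}

Our second result reaches the endpoints of the integrability scale. On $\R^d$ and on Lipschitz domains the formula for the $K$-functional is due to DeVore and Scherer~\cite{DS}. We write $M$ for the uncentered Hardy--Littlewood maximal operator on $\R^d$ and $G^*$ for the decreasing rearrangement of $G$.

\begin{theorem}\label{thm:end}
Let $O$ be Gromov hyperbolic, $f\in\dW^{1,1}(O)$ and $G\coloneqq\one_O|\nabla f|$. For every $\lambda>0$ there is $g\in\dW^{1,\infty}(O)$ with
\[
 \|\nabla g\|_\infty\le C\lambda,\qquad \nabla g=\nabla f\quad\text{almost everywhere on }O\cap\{MG\le\lambda\}.
\]
Consequently,
\begin{equation}\tag{c}\label{eq:c}
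 K(t,f;\dW^{1,1}(O),\dW^{1,\infty}(O))\approx\int_0^tG^*(\tau)\dd\tau\qquad(t>0),
\end{equation}
and $(\dW^{1,1}(O),\dW^{1,\infty}(O))_{1-1/p,p}=\dW^{1,p}(O)$ for $p\in(1,\infty)$. The constant $C$ and those in \eqref{eq:c} depend only on $d$ and $h$.
\end{theorem}

Both theorems come from a decomposition that exists precisely on Gromov hyperbolic domains. Let $\cW$ be the family of Whitney cubes of $O$, and let $\varrho$ be the graph distance on $\cW$ in which touching cubes are adjacent.

\begin{theorem}\label{thm:char}
A bounded domain $O$ is Gromov hyperbolic if and only if there are $\Lambda\ge1$ and linear operators $B_Q$, $Q\in\cW$, on the locally Lipschitz functions on $O$ with the following properties.
\begin{enumerate}
\item For each compact $K\subseteq O$ all but finitely many of the maps $f\mapsto(B_Qf)|_K$ vanish, and $f-\sum_QB_Qf$ is constant for every $f$.
\item Almost everywhere on $O$ we have
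\[
 |\nabla B_Qf|\le\Lambda\one_{\Lambda Q}\max_{\varrho(Q,R)\le\Lambda}\|\nabla f\|_{\rL^\infty(R)}.
\]
\end{enumerate}
\end{theorem}

This is a counterpart for gradient fields of the decomposition of mean-zero functions on John domains~\cite{DRS}. The idea of using cut-off functions that are constant on remote parts of the domain is taken from \cite{KZ,KRZ}. We arrange such functions along quasihyperbolic spheres, so that the resulting approximations telescope.

The simply connected planar case with $s=1$ is special in that conjugate functions turn Neumann into Dirichlet conditions. An isomorphic classification of Sobolev spaces on these domains has also been announced by Wojciechowski and coauthors, see the references in \cite{Ph}. Our construction works in every dimension.

\subsection{Consequences and limitations}

Let $\dW^{-1,p}_D(O)$ be the space of bounded conjugate-linear functionals on $\dW^{1,p'}_D(O)$. We obtain the estimates of Meyers and Gr\"oger without an extension operator.

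\begin{theorem}\label{thm:pde}
Let $O$ be Gromov hyperbolic and $\nu\in(0,1]$.
\begin{enumerate}
\item Let $D$ be empty or satisfy $(\mathrm H_2)$. Let $\mu:O\to\IC^{d\times d}$ be measurable with $|\mu|\le\nu^{-1}$ and $\re\mu\xi\cdot\bar\xi\ge\nu|\xi|^2$. There is $\eps>0$, depending only on $d,h,\nu$ and the constant in $(\mathrm H_2)$, such that
\[
 -\nabla\cdot\mu\nabla:\dW^{1,p}_D(O)\to\dW^{-1,p}_D(O)
\]
is an isomorphism for $|p-2|<\eps$, with compatible inverses.
\item Let $q\in(1,\infty)$ and let $\mathcal A:O\times\IC^d\to\IC^d$ be a Carath\'eodory function with $|\mathcal A(x,\xi)|\le\nu^{-1}|\xi|^{q-1}$ and $\re\mathcal A(x,\xi)\cdot\bar\xi\ge\nu|\xi|^q$. There are $\eps,C>0$, depending only on $d,h,\nu,q$, with the following property. If $q<p<q+\eps$, $F\in\rL^p(O)^d$, and $u\in\dW^{1,q}(O)$ solves the Neumann problem
\[
 \int_O\mathcal A(x,\nabla u)\cdot\overline{\nabla v}\dd x=\int_O|F|^{q-2}F\cdot\overline{\nabla v}\dd x\qquad(v\in\dW^{1,q}(O)),
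\]
then $\|\nabla u\|_p\le C\|F\|_p$.
\end{enumerate}
\end{theorem}

Taking $\mu=1$ and $D=\emptyset$ gives the Helmholtz decomposition of $\rL^p(O)^d$ for $p$ near $2$. By Proposition~\ref{prop:hardy}, part (i) holds on every planar Jordan domain with a Dirichlet condition on a boundary arc, and then $\eps$ depends on $\nu$ alone.

For $D=\emptyset$ the first-order identities pass to the inhomogeneous spaces $\W^{1,p}(O)$ whenever $O$ supports a global Poincar\'e inequality for the exponents involved, since then $\W^{1,p}(O)=\IC\oplus\dW^{1,p}(O)$. This covers all bounded planar domains with continuous boundary. In general, however, the restriction to homogeneous spaces is essential, and so is some geometric assumption.

\begin{example}
Let $2<p_0<p<\infty$ and $\theta\coloneqq1-p_0/p$. Join two unit squares by a corridor of length $L<1$ and width $L^{p-1}$. The function $f$ that equals $0$ and $1$ on the squares and is affine in the corridor has $\|f\|_{\W^{1,p}}\lesssim1$. The difference of the values at the two ends of the corridor is a functional of norm $\lesssim1$ on $\W^{1,p_0}$ and of norm at most $L$ on $\W^{1,\infty}$. Hence $f$ has norm $\gtrsim L^{-\theta}$ in $(\W^{1,p_0},\W^{1,\infty})_{\theta,p}$, although the domain is simply connected. If we join the squares by a second passage of fixed size, the same argument applies to the homogeneous spaces.
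\end{example}

Hyperbolicity is necessary for the decomposition, but not for the first-order interpolation identities: removing a closed countable set can destroy it without changing $\dW^{1,p}(O)$. Also, our setting does not contain that of \cite{BE}, where $O$ need not be hyperbolic near $D$.

\section{Notation and background}

Implicit constants depend only on $d$, $h$ and the exponents, unless stated otherwise.

\subsection{Geometry}

The family $\cW$ consists of closed dyadic cubes with disjoint interiors that cover $O$ and satisfy $\diam Q\le\dist(Q,\partial O)\le4\diam Q$. We write $x_Q$ for the center of $Q$ and $cQ$ for concentric dilates. Touching cubes have comparable side lengths, and the interior $\hat Q$ of $\frac98Q$ meets only $Q$ and its neighbors. We fix a partition of unity on $O$ by functions $0\le\chi_Q\in\mathrm C_0^\infty(\hat Q)$ with $|\nabla\chi_Q|\lesssim\ell(Q)^{-1}$ and $\chi_Q(x_Q)=1$. We often use that only boundedly many Whitney cubes of side length comparable to $r$ meet a ball of radius comparable to $r$.

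For $x\in Q$ and $y\in R$ we have $1+\varrho(Q,R)\approx1+k(x,y)$. Hence $O$ is Gromov hyperbolic if and only if the graph $\cW$ is, see \cite[Ch.~III.H.1]{BH}. In terms of the Gromov product
\[
 (R|S)_Q\coloneqq\tfrac12\big(\varrho(Q,R)+\varrho(Q,S)-\varrho(R,S)\big),
\]
this means that for some integer $h\ge0$ and all cubes $Q,R,S,T$,
\begin{equation}\label{eq:hyp}
 (T|R)_Q\ge\min\{(T|S)_Q,(S|R)_Q\}-h .
\end{equation}
We assume \eqref{eq:hyp} everywhere except in Section~\ref{sec:conv}. The standard estimates for Gromov products and the stability of quasi-geodesics \cite[Ch.~III.H.1]{BH} show that if $(R|S)_Q\le h+1$, then every quasihyperbolic geodesic from $R$ to $S$ passes within bounded $k$-distance of $Q$. We also need the Gehring--Hayman and ball separation properties, see \cite{BHK} and \cite[Thm.~0.1]{BB}.

\begin{proposition}[Bonk--Heinonen--Koskela]\label{prop:BHK}
If $\gamma$ is a quasihyperbolic geodesic and $\beta$ is a curve in $O$ with the same endpoints, then $\len(\gamma)\lesssim\len(\beta)$, and $\dist(z,\beta)\lesssim\delta(z)$ for all $z\in\gamma$.
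\end{proposition}

\begin{definition}\label{def:shadow}
The \emph{level} of $Q\in\cW$ is $n(Q)\coloneqq\varrho(Q_0,Q)$. We call $Q$ an \emph{ancestor} of $S$ if it lies on a geodesic of $\cW$ from $Q_0$ to $S$, that is, if $(Q_0|S)_Q=0$. The \emph{shadow} of $Q$ is the union of all cubes with ancestor $Q$. The family $\cD$ consists of the cubes whose shadow has distance zero from $D$.
\end{definition}

Each level contains finitely many cubes, and ancestors of cubes in $\cD$ belong to $\cD$. If $D=\emptyset$, then $\cD=\emptyset$. Otherwise $Q_0\in\cD$.

Finally, we recall Boman's inequality. For $a_Q\ge0$, $c\ge1$ and $p\in(1,\infty)$,
\begin{equation}\label{eq:boman}
 \Big\|\sum_Qa_Q\one_{cQ}\Big\|_p\lesssim c^d\Big\|\sum_Qa_Q\one_Q\Big\|_p=c^d\Big(\sum_Qa_Q^p\,\ell(Q)^d\Big)^{1/p}.
\end{equation}
It follows by duality from $\int_{cQ}|\phi|\lesssim c^d\int_QM\phi$ and the maximal theorem on $\rL^{p'}$.

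\subsection{Banach spaces and interpolation}\label{ss:interp}

Under the restrictions stated in Theorem~\ref{thm:main}, the identities \eqref{eq:a} and \eqref{eq:b} hold for the usual inhomogeneous spaces $\X^{s,p}(\R^d)$, see \cite[Sec.~2.4]{Tr}. Let $\IX^{s,p}$ be the space of sequences $u=(u_Q)_{Q\in\cW}$ with finite norm
\[
 \|u\|_{\IX^{s,p}}\coloneqq\Big(\sum_Q\ell(Q)^{d-sp}\|u_Q\|_{\X^{s,p}(\R^d)}^p\Big)^{1/p}.
\]
Such $\ell^p$-sums interpolate componentwise for the complex and the $(\theta,p)$-real method \cite[Sec.~1.18.1]{Tr}. The exponent of the weight $\ell(Q)^{d/p-s}$ is affine in $(1/p,s)$. Hence the spaces $\IX^{s,p}$ satisfy \eqref{eq:a} and \eqref{eq:b} as well, with constants independent of $O$.

\subsection{Function spaces with and without a Dirichlet condition}\label{ss:spaces}

Put $\sigma_Q(y)\coloneqq x_Q+\ell(Q)y$ and $U\coloneqq(-\frac9{16},\frac9{16})^d$, so that $\sigma_Q(U)=\hat Q$. The spaces $\X^{s,p}(U)$ are defined by restriction from $\R^d$. For $s\in[0,1]$ they lie between $\W^{1,\infty}(U)$ and $\rL^p(U)$, and bounded Lipschitz functions are pointwise multipliers.

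\begin{definition}
Let $s\in[0,1]$ and $p\in(1,\infty)$. For $f\in\rL^1_{\mathrm{loc}}(O)$ put $[f]_Q\coloneqq\|f\circ\sigma_Q-f_Q\|_{\X^{s,p}(U)}$. The space $\dX^{s,p}_D(O)$ consists of all $f$ for which
\[
 \|f\|_{\dX^{s,p}_D(O)}\coloneqq\Big(\sum_{Q\in\cW}\ell(Q)^{d-sp}[f]_Q^p+\sum_{Q\in\cD}\ell(Q)^{d-sp}|f_Q|^p\Big)^{1/p}
\]
is finite. If $D=\emptyset$, we drop the subscript and identify functions that differ by a constant.
\end{definition}

For touching cubes $\hat Q\cap\hat R$ has measure comparable to $|Q|$, so that
\begin{equation}\label{eq:adj}
 |f_Q-f_R|\lesssim[f]_Q+[f]_R .
\end{equation}
In particular, we have defined a norm. For $s=1$ the first sum is comparable to $\|\nabla f\|_p^p$ by the Poincar\'e inequality on cubes.

We mention two further cases for orientation only. For $\X=\W$ and $s\in(0,1)$ the first sum is the discrete form of the restricted seminorm
\[
 \int_O\int_{|x-y|<\delta(x)/2}\frac{|f(x)-f(y)|^p}{|x-y|^{d+sp}}\dd y\dd x
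\]
that is customary on irregular domains~\cite{ADD,DD}. For $s=0$ and $O$ a John domain it is comparable to $\|f-f_{Q_0}\|_p^p$ by Boman's chain argument~\cite{Bo}.

\section{Decomposition along shadows}\label{sec:dec}

\subsection{Cut-off functions}

A shadow can be much larger than its cube. We construct a cut-off function for it whose gradient nevertheless stays near the cube.

\begin{lemma}\label{lem:cross}
There is a constant $C_0$ with the following property. If $(R|S)_Q\le h+1$ and $\varrho(R,S)\ge2$, then every rectifiable curve $\beta$ in $O$ from $R$ to $S$ has length at least $\ell(Q)/C_0$ inside $C_0Q$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a quasihyperbolic geodesic with the same endpoints as $\beta$. It contains a point $z$ at bounded $k$-distance from $Q$. Thus $\delta(z)\approx\ell(Q)$ and $|z-x_Q|\lesssim\ell(Q)$. Since $S$ does not meet $\hat R$, the $k$-length of $\gamma$ is bounded from below. As $\gamma$ passes through $z$, this forces $\len(\gamma)\gtrsim\delta(z)$. By Proposition~\ref{prop:BHK} the curve $\beta$ has length $\gtrsim\ell(Q)$ and meets $CQ$ for some constant $C$. Either it stays in $(C+2)Q$, or it covers a distance of at least $\ell(Q)$ within that cube.
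\end{proof}

\begin{lemma}\label{lem:cutoff}
For every $Q\in\cW$ there is a locally Lipschitz function $\omega_Q:O\to[0,1]$ with $|\nabla\omega_Q|\le C_0\ell(Q)^{-1}\one_{C_0Q}$ that equals $1$ on all cubes $R$ with $(Q_0|R)_Q\le1$ and vanishes on all cubes $S$ with $(Q_0|S)_Q>h+3$.
\end{lemma}

\begin{proof}
Let $R$ and $S$ be as in the statement. Then \eqref{eq:hyp} with $T=Q_0$ gives $(R|S)_Q\le h+1$, and $\varrho(R,S)\ge(Q_0|S)_Q-(Q_0|R)_Q>2$. For $x\in O$ consider all rectifiable curves in $O$ that join $x$ to some cube $R$ with $(Q_0|R)_Q\le1$, and let $t(x)$ be the infimum of their lengths inside $C_0Q$. The function $t$ is locally $1$-Lipschitz, and locally constant outside $C_0Q$. By Lemma~\ref{lem:cross} we can take $\omega_Q\coloneqq(1-C_0t/\ell(Q))_+$.
\end{proof}

We say that $Q$ is \emph{above} $S$ if $\omega_Q$ does not vanish identically on $S$. All ancestors of $S$, including $S$ itself, are above $S$. Put
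\[
 N\coloneqq4h+7,\qquad Q^*\coloneqq\bigcup_{\varrho(Q,R)\le N}R,
\]
and fix a constant $\Lambda$ such that $C_0R\cup R\subseteq\Lambda Q$ whenever $\varrho(Q,R)\le N$. Finally, define
\[
 \eta_n\coloneqq\sum_{n(R)\ge n}\chi_R,\qquad
 \varphi_Q\coloneqq\frac{\omega_Q}{\max\{1,\sum_{n(R)=n(Q)}\omega_R\}} .
\]
Note that $\eta_n$ vanishes on cubes of level at most $n-2$ and equals $1$ on cubes of level at least $n+1$.

\begin{lemma}\label{lem:pou}
The following hold.
\begin{enumerate}
\item If $Q$ and $R$ are above the same cube $S$ and $|n(Q)-n(R)|\le1$, then $\varrho(Q,R)\le N$.
\item We have $\sum_{n(Q)=n}\varphi_Q=1$ wherever $\eta_n\ne0$.
\item If $Q$ is above $S$ and $j\in\{n(Q),n(Q)+1\}$, then almost everywhere on $S$,
\[
 |\nabla\eta_j|+\sum_{n(R)=j}|\nabla\varphi_R|\lesssim\ell(Q)^{-1}\one_{\Lambda Q}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(Q|S)_{Q_0}=n(Q)-(Q_0|S)_Q\ge n(Q)-h-3$, and likewise for $R$. Now \eqref{eq:hyp} yields $(Q|R)_{Q_0}\ge\min\{n(Q),n(R)\}-2h-3$. Therefore
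\[
 \varrho(Q,R)=n(Q)+n(R)-2(Q|R)_{Q_0}\le4h+7 .
\]

(ii) If $\eta_n(x)\neq0$ and $x\in S$, then $\varrho(S,R)\le1$ for some $R$ of level at least $n$. An ancestor $Q$ of $R$ of level $n$ satisfies $(Q_0|S)_Q\le1$, so $\omega_Q(x)=1$.

(iii) By (i), the cubes of level $j$ above $S$ lie within distance $N$ of $Q$. So there are boundedly many of them, all of side length comparable to $\ell(Q)$, and Lemma~\ref{lem:cutoff} bounds the sum. If $\eta_j$ is not constant on $S$, then $n(S)\in\{j-1,j\}$. In this case (i) with $R=S$ gives $\varrho(Q,S)\le N$, and the bound for $\nabla\eta_j$ follows.
\end{proof}

\subsection{The telescoping identity}

Let $f\in\rL^1_{\mathrm{loc}}(O)$. Put $P_Qf\coloneqq0$ if $\varrho(Q,\cD)\le N$ and $P_Qf\coloneqq f_Q$ otherwise. We approximate $f$ by
\[
 A_nf\coloneqq(1-\eta_n)f+\eta_n\sum_{n(Q)=n}\varphi_QP_Qf\qquad(n\ge0).
\]
For a cube $Q$ of level $n$ we define $B_Q\coloneqq L_Q+T_Q$, with local part and tail
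\begin{align*}
 L_Qf&\coloneqq\varphi_Q(\eta_n-\eta_{n+1})(f-P_Qf),\\
 T_Qf&\coloneqq\varphi_Q\,\eta_{n+1}\sum_{n(R)=n+1}\varphi_R\,(P_Rf-P_Qf).
\end{align*}

\begin{proposition}\label{prop:dec}
The operators $B_Q$ have the following properties.
\begin{enumerate}
\item The function $B_Qf$ vanishes on all cubes of level at most $n(Q)-2$, and
\[
 \sum_{n(Q)=n}B_Qf=A_{n+1}f-A_nf,\qquad\sum_{Q\in\cW}B_Qf=f-P_{Q_0}f .
\]
\item The function $B_Qf$ depends only on $f|_{Q^*}$, and $B_Q1=0$ if $\varrho(Q,\cD)>2N$. The local part vanishes outside $Q^*$, and
\[
 |\nabla T_Qf|\lesssim\ell(Q)^{-1}\one_{\Lambda Q}\max_{\varrho(Q,R)\le N}|P_Rf-P_Qf| .
\]
\item The tail $T_Qf$ vanishes near $D$ and on every cube of $\cD$.
\item If $D=\emptyset$ and $f$ is locally Lipschitz, then $|\nabla B_Qf|\lesssim\one_{\Lambda Q}\|\nabla f\|_{\rL^\infty(Q^*)}$. On the shadow of $Q$ the same bound holds for $\nabla A_{n(Q)}f$.
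\end{enumerate}
\end{proposition}

\begin{proof}
(i) The first claim holds because $\eta_n$ and $\eta_{n+1}$ vanish on these cubes. Write $a_n\coloneqq\sum_{n(Q)=n}\varphi_QP_Qf$. Lemma~\ref{lem:pou}(ii) and $0\le\eta_{n+1}\le\eta_n$ give
\[
 \sum_{n(Q)=n}B_Qf=(\eta_n-\eta_{n+1})(f-a_n)+\eta_{n+1}(a_{n+1}-a_n)=A_{n+1}f-A_nf .
\]
Moreover, $A_0f=P_{Q_0}f$ since $\eta_0=\omega_{Q_0}=1$, and $A_nf=f$ on cubes of level at most $n-2$.

(ii) If $\varphi_Q\varphi_R$ is not identically zero, then $\varrho(Q,R)\le N$ by Lemma~\ref{lem:pou}(i). If $\varphi_Q(\eta_n-\eta_{n+1})$ does not vanish on $S$, then $|n(S)-n|\le1$, and the same lemma gives $\varrho(Q,S)\le N$. This proves all claims except the gradient bound, which follows from Lemma~\ref{lem:pou}(iii).

(iii) Suppose that $T_Qf$ does not vanish on a cube $S$. Then $n(S)\ge n$, so $S$ has an ancestor $Q'$ of level $n$. The cube $Q$ and all cubes $R$ that contribute to $T_Qf$ on $S$ lie within distance $N$ of $Q'$. If $Q'$ were in $\cD$, all of the numbers $P_Qf$ and $P_Rf$ would vanish. Hence $Q'\notin\cD$, and consequently $S\notin\cD$. The shadows of the finitely many cubes $Q'\notin\cD$ of level $n$ have positive distance from $D$.

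(iv) The oscillation of $f$ on $Q^*$ is $\lesssim\ell(Q)\|\nabla f\|_{\rL^\infty(Q^*)}$. The bound for $B_Qf$ thus follows from (ii) and Lemma~\ref{lem:pou}(iii). On a cube $S$ with ancestor $Q$ we argue in the same way for
\[
 A_nf-f_Q=(1-\eta_n)(f-f_Q)+\eta_n\sum_{n(R)=n}\varphi_R(f_R-f_Q),
\]
where the first term vanishes unless $S=Q$.
\end{proof}

Parts (i) and (iv) prove the ``only if'' part of Theorem~\ref{thm:char}, after enlarging $\Lambda$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Road map to the proof}

We construct bounded linear operators
\[
 \Ext:\dX^{s,p}_D(O)\to\IX^{s,p},\qquad\Res:\IX^{s,p}\to\dX^{s,p}_D(O),\qquad\Res\Ext=1,
\]
by formulas that do not depend on $\X$, $s$ or $p$. Let $\zeta_Q\coloneqq\sum_{\varrho(Q,R)\le N+1}\chi_R$, which equals $1$ on $Q^*$. Let $m_Qf\coloneqq0$ if $\varrho(Q,\cD)\le2N$ and $m_Qf\coloneqq f_Q$ otherwise. We put
\[
 (\Ext f)_Q\coloneqq\big(\zeta_Q(f-m_Qf)\big)\circ\sigma_Q,\qquad
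 \Res u\coloneqq\sum_QB_Q(u_Q\circ\sigma_Q^{-1}).
\]
By Proposition~\ref{prop:dec}(i) and (ii),
\[
 \Res\Ext f=\sum_QB_Q(f-m_Qf)=\sum_QB_Qf=f-P_{Q_0}f .
\]
The constant $P_{Q_0}f$ vanishes if $D\ne\emptyset$ and is factored out if $D=\emptyset$. So $\Res\Ext=1$, and it remains to prove boundedness.

\subsection{The coretraction}

We write $\zeta_Q(f-m_Qf)$ as the sum of the functions $\chi_R(f-f_R)+\chi_R(f_R-m_Qf)$ over $\varrho(Q,R)\le N+1$. This gives
\[
 \|(\Ext f)_Q\|_{\X^{s,p}(\R^d)}\lesssim\sum_{\varrho(Q,R)\le N+1}\big([f]_R+|f_R-m_Qf|\big)
 \lesssim\sum_{\varrho(Q,R)\le2N}\big([f]_R+\one_{\cD}(R)|f_R|\big).
\]
In the second step we have applied \eqref{eq:adj} along a geodesic from $R$ to $Q$ and, if $\varrho(Q,\cD)\le2N$, along one from $Q$ to $\cD$. The last sum has boundedly many terms, all with $\ell(R)\approx\ell(Q)$. Summing $p$-th powers with the weights $\ell(Q)^{d-sp}$ shows that $\Ext$ is bounded.

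\subsection{The retraction}

Let $u\in\IX^{s,p}$. Put $g_Q\coloneqq u_Q\circ\sigma_Q^{-1}$ and $c_Q\coloneqq\|u_Q\|_{\X^{s,p}(\R^d)}$. Then $|P_Rg_Q|\lesssim c_Q$ whenever $\varrho(Q,R)\le N$. Fix a cube $S$.

The local part $L_Qg_Q$ vanishes on $\hat S$ unless $\varrho(Q,S)\le N+1$. In that case $\ell(S)\approx\ell(Q)$. After rescaling by $\sigma_S$, the factor $\varphi_Q(\eta_n-\eta_{n+1})$ has bounded Lipschitz norm by Lemma~\ref{lem:pou}(iii). Hence
\[
 [L_Qg_Q]_S+|(L_Qg_Q)_S|\lesssim c_Q .
\]
The tail $T_Qg_Q$ has mean zero on $S$ if $S\in\cD$, by Proposition~\ref{prop:dec}(iii). It is constant on $\hat S$ unless $\hat S$ meets $\Lambda Q$. In that case $\ell(S)\lesssim\ell(Q)$, as one sees by evaluating $\delta$ at a common point. Since $s\le1$, we obtain
\[
 [T_Qg_Q]_S\lesssim\ell(S)\|\nabla T_Qg_Q\|_{\rL^\infty(\hat S)}\lesssim\frac{\ell(S)}{\ell(Q)}c_Q\lesssim\frac{\ell(S)^s}{\ell(Q)^s}c_Q .
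\]
In both cases $S\subseteq\Lambda'Q$ for a constant $\Lambda'$. For all $x\in S$ we therefore have
\[
 \ell(S)^{-s}\big([\Res u]_S+\one_\cD(S)|(\Res u)_S|\big)\lesssim\sum_Q\ell(Q)^{-s}c_Q\one_{\Lambda'Q}(x).
\]
We integrate the $p$-th power over $S$, sum over $S$, and apply \eqref{eq:boman}:
\[
 \|\Res u\|_{\dX^{s,p}_D(O)}\lesssim\Big\|\sum_Q\ell(Q)^{-s}c_Q\one_{\Lambda'Q}\Big\|_p\lesssim\|u\|_{\IX^{s,p}} .
\]

\subsection{Conclusion of the proof}

The space $\dX^{s,p}_D(O)$ is isomorphic to the range of the projection $\Ext\Res$ in $\IX^{s,p}$. In particular, it is a reflexive Banach space. The retraction-coretraction principle \cite[Sec.~1.2.4]{Tr} transfers the identities of Section~\ref{ss:interp}, and Theorem~\ref{thm:main} follows.\qed

\medskip
The retraction also explains the meaning of the boundary condition.

\begin{proposition}\label{prop:ident}
There is a space of functions with bounded gradient that vanish near $D$ which is dense in all spaces $\dX^{s,p}_D(O)$. If \eqref{eq:H} holds, then $\dW^{1,p}_D(O)$ is, up to equivalent norms, the completion of
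\[
 \{f\in\W^{1,p}_{\mathrm{loc}}(O):\nabla f\in\rL^p(O),\ f=0\text{ near }D\}
\]
for the norm $\|\nabla f\|_p$.
\end{proposition}

\begin{proof}
Finitely supported sequences of test functions are dense in every $\IX^{s,p}$. By Proposition~\ref{prop:dec}, their images under the surjection $\Res$ have bounded gradient and vanish near $D$. Under \eqref{eq:H} the displayed space is contained in $\dW^{1,p}_D(O)$ and the two norms are equivalent on it. It is dense by the first part.
\end{proof}

\section{The endpoint couple via Lipschitz truncation}

In this section we prove Theorem~\ref{thm:end}, using the operators of Section~\ref{sec:dec} with $D=\emptyset$. The retraction is not available for $p=\infty$, because the cubes $\Lambda Q$ have unbounded overlap. We use the telescoping identity in its place. Let $E\coloneqq\{x\in\R^d:MG(x)\le\lambda\}$, which is closed and non-empty.

\subsection{Truncation inside Whitney cubes}

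This step is the classical argument of Acerbi and Fusco~\cite{AF}. For $x,y\in\hat R$ outside a null set we have
\[
 |f(x)-f(y)|\lesssim|x-y|\big(MG(x)+MG(y)\big),\qquad|f(x)-f_R|\lesssim\ell(R)MG(x).
\]
By McShane's theorem there is a $C\lambda$-Lipschitz function $v_R$ on $\hat R$ that equals $f$ almost everywhere on $E\cap\hat R$ and satisfies $|v_R-f_R|\lesssim\lambda\ell(R)$. If $E\cap\hat R$ is a null set, we take $v_R\coloneqq f_R$.

The function $v\coloneqq\sum_R\chi_Rv_R$ is locally Lipschitz and agrees with $f$ almost everywhere on $E\cap O$. Hence so do their gradients. For touching cubes the Poincar\'e inequality gives $|f_R-f_{R'}|\lesssim\ell(R)^{1-d}\int_{\hat R\cup\hat R'}G$. Comparing with the average of $G$ on a ball that reaches $E$, we find
\begin{equation}\label{eq:pre}
 \|\nabla v\|_{\rL^\infty(R)}\lesssim\lambda\Big(1+\frac{\dist(R,E)}{\ell(R)}\Big)^d\qquad(R\in\cW).
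\end{equation}

\subsection{Removing the bad pieces}

Call $Q$ \emph{good} if $2\Lambda Q$ meets $E$, and put
\[
 g\coloneqq\sum_{Q\text{ good}}B_Qv .
\]
The omitted terms have zero gradient on $E$. Thus $\nabla g=\nabla f$ almost everywhere on $E\cap O$, and in particular $|\nabla g|\le\lambda$ there.

It remains to bound $\nabla g(x)$ for $x\in O$ with $r\coloneqq\dist(x,E)>0$. Discarding a null set, we assume that $x$ is an interior point of a cube $S$ and that the bounds of Proposition~\ref{prop:dec} for $v$ hold at $x$. Call $Q$ \emph{critical} if $x\in\Lambda Q$ and $r/C\le\ell(Q)\le Cr$, with a sufficiently large constant $C$. There are boundedly many critical cubes, and \eqref{eq:pre} yields
\begin{equation}\label{eq:crit}
 \|\nabla v\|_{\rL^\infty(Q^*)}\lesssim\lambda\qquad(Q\text{ critical}).
\end{equation}

Let $S_0=Q_0,S_1,\dots,S_m=S$ be a geodesic in $\cW$. Put $S_{m+1}\coloneqq S$ and
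\[
 I\coloneqq\{n\in\{0,\dots,m+1\}:\ell(S_n)\ge r\}.
\]
Suppose $\nabla B_Qv(x)\ne0$. Then $x\in\Lambda Q$, $n(Q)\le m+1$, and $Q$ is above $S$. Lemma~\ref{lem:pou}(i) gives $\ell(Q)\approx\ell(S_{n(Q)})$. If $Q$ is good, then $r\lesssim\ell(Q)$, and otherwise $r\gtrsim\ell(Q)$. Hence the conditions ``$Q$ is good'' and ``$n(Q)\in I$'' are equivalent for such cubes, unless $Q$ is critical. By Proposition~\ref{prop:dec}(i), (iv) and \eqref{eq:crit},
\[
 \Big|\nabla g(x)-\sum_{n\in I}\big(\nabla A_{n+1}v(x)-\nabla A_nv(x)\big)\Big|\lesssim\lambda .
\]
The sum telescopes and leaves terms $\pm\nabla A_nv(x)$ of three kinds.
\begin{itemize}
\item The term $n=0$ vanishes, since $A_0v$ is constant.
\item The term $n=m+2$ equals $\nabla v(x)$ and occurs only if $\ell(S)\ge r$. Then it is $\lesssim\lambda$ by \eqref{eq:pre}.
\item All other terms have $1\le n\le m$, and exactly one of $n-1$ and $n$ belongs to $I$. Then $\ell(S_n)\approx r$. By Proposition~\ref{prop:dec}(iv) such a term vanishes unless $S_n$ is critical, in which case it is $\lesssim\lambda$. As $S_1,\dots,S_m$ are distinct, this happens for boundedly many $n$.
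\end{itemize}
Altogether, $|\nabla g(x)|\lesssim\lambda$.

\subsection{The \texorpdfstring{$K$}{K}-functional}

The estimate ``$\gtrsim$'' in \eqref{eq:c} holds because the right-hand side is the $K$-functional of $G$ for the couple $(\rL^1,\rL^\infty)$. For the converse we assume $G\neq0$ and take $\lambda\coloneqq Ct^{-1}\int_0^tG^*$. If $C$ is large, then $|\{MG>\lambda\}|\le t$ by \cite[Thm.~3.3.8]{BS}. The function $g$ constructed above satisfies
\[
 \|\nabla(f-g)\|_1+t\|\nabla g\|_\infty\lesssim\int_{\{MG>\lambda\}}G+t\lambda\lesssim\int_0^tG^* .
\]
The interpolation identity now follows from $(\rL^1,\rL^\infty)_{1-1/p,p}=\rL^p$.\qed

\section{Elliptic regularity}

\begin{proof}[Proof of Theorem~\ref{thm:pde}]
(i) The operator is bounded from $\dW^{1,p}_D(O)$ to $\dW^{-1,p}_D(O)$ for $p\in[\frac32,3]$. The former spaces are a complex interpolation scale by Theorem~\ref{thm:main}. They are reflexive and have a common dense subspace, so by duality the latter spaces are such a scale as well \cite[Sec.~1.11.3]{Tr}. For $p=2$ the operator is invertible by Proposition~\ref{prop:ident} and the Lax--Milgram lemma. By \v{S}ne\u{\i}berg's theorem in the form \cite[Thm.~A.1]{ABES}, invertibility at an interior point of a complex scale persists in a neighborhood of that point. The inverses are compatible, and the size of the neighborhood is controlled by the norms of the operator and its inverse. This is the claim.

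(ii) We use a truncated test function as in \cite{Le}, followed by Gehring's integration argument. Apply Theorem~\ref{thm:end} to $u$ and let $V\coloneqq O\cap\{MG>\lambda\}$, where $G=\one_O|\nabla u|$. The gradient of $u-g$ vanishes almost everywhere outside $V$. Testing the equation with $u-g$ and using Young's inequality gives
\[
 \int_VG^q\lesssim\int_V|F|^q+\lambda^q|V|\le\int_{\{|F|>\lambda\}}|F|^q+2\lambda^q|V| .
\]
Up to a null set $V$ contains $\{G>\lambda\}$, and $\lambda|V|\lesssim\int_{\{G>\lambda/2\}}G$. Thus
\[
 \int_{\{G>\lambda\}}G^q\lesssim\int_{\{|F|>\lambda\}}|F|^q+\lambda^{q-1}\int_{\{G>\lambda/2\}}G .
\]
Let $\kappa\coloneqq p-q\le1$. We multiply by $\kappa\lambda^{\kappa-1}$ and integrate over $\lambda\in(0,K)$ to obtain
\[
 \int G^q\min\{G,K\}^\kappa\lesssim\int|F|^p+\frac{2^q\kappa}{q-1}\int G^q\min\{G,K\}^\kappa .
\]
The last integral is finite and the implicit constant does not depend on $\kappa$ or $K$. For small $\kappa$ we absorb this term and let $K\to\infty$.
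\end{proof}

\section{Necessity of Gromov hyperbolicity}\label{sec:conv}

We prove the ``if'' part of Theorem~\ref{thm:char}. In this section $O$ is any bounded domain with operators $B_Q$ as in that theorem, and constants depend on $d$ and $\Lambda$. We use the following criterion \cite[Prop.~5.1]{HM}.

\begin{proposition}[Hume--Mackay]\label{prop:HM}
A connected graph is Gromov hyperbolic if and only if the lengths of its $18$-bi-Lipschitz embedded cyclic subgraphs are bounded.
\end{proposition}

The plan is to dualize the decomposition into a linear isoperimetric inequality. Measuring area through a pair of Lipschitz functions is an idea that goes back at least to Gersten~\cite{Ge}.

\emph{Step 1: Chains}. A \emph{chain} is a finitely supported real antisymmetric function $z$ on the oriented edges of $\cW$. We write $\|z\|$ for its $\ell^1$-norm and identify paths with chains. For $a:\cW\to\R$ and $e=(R,R')$ put $\mathrm da(e)\coloneqq a(R')-a(R)$. A chain $z$ is \emph{closed} if $\langle\mathrm da,z\rangle=0$ for all $a$. By successively subtracting directed loops, every closed chain can be written as
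\begin{equation}\label{eq:flow}
 z=\sum_it_i\gamma_i,\qquad t_i>0,\qquad\sum_{i:\,\gamma_i\text{ uses }\pm e}t_i=|z(e)|\quad\text{for all }e,
\end{equation}
with simple closed paths $\gamma_i$.

Let $u,v:\cW\to\R$ be $1$-Lipschitz. Define the antisymmetric function
\[
 \alpha(R,R')\coloneqq\tfrac12\big(u(R)+u(R')\big)\big(v(R')-v(R)\big).
\]
For a closed path $\gamma$ with $|\gamma|$ edges, $\langle\alpha,\gamma\rangle$ does not change when we subtract a constant from $u$. Hence
\begin{equation}\label{eq:quad}
 |\langle\alpha,\gamma\rangle|\le|\gamma|^2 .
\end{equation}

\emph{Step 2: Dualizing the decomposition}. For $a:\cW\to\R$ let $f_a\coloneqq\sum_Ra(R)\chi_R$, so that $f_a(x_R)=a(R)$. Given $Q$ and an edge $e=(R,R')$, consider the linear functional
\[
 a\longmapsto\re\big(B_Qf_a(x_{R'})-B_Qf_a(x_R)\big).
\]
Join $x_R$ to $x_{R'}$ within $R\cup R'$ and use property (ii). We see that the functional vanishes unless $\Lambda Q$ meets $R\cup R'$, in which case $\ell(Q)\gtrsim\ell(R)$. It is bounded by $C\ell(R)\ell(Q)^{-1}\max|\mathrm da(e')|$, where $e'$ runs through the edges within distance $\Lambda+1$ of $Q$. By the Hahn--Banach theorem it equals $\langle\mathrm da,c_{Q,e}\rangle$ for a chain $c_{Q,e}$ supported on these edges with
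\[
 \|c_{Q,e}\|\lesssim\ell(R)/\ell(Q).
\]
We take $c_{Q,e}=0$ if the functional vanishes. For each $j$ only boundedly many cubes $Q$ with $\ell(Q)=2^j\ell(R)$ contribute, and none do if $j<-C$. In particular,
\begin{equation}\label{eq:sumc}
 \sum_Q\|c_{Q,e}\|\lesssim1 .
\end{equation}

By property (i), $z_e\coloneqq\sum_Qc_{Q,e}-e$ is a finite sum and a closed chain. Its support splits according to side length into sets $Z_0,Z_1,\dots$ of bounded cardinality, with $|z_e|\lesssim2^{-j}$ on $Z_j$. Decompose $z_e$ as in \eqref{eq:flow}. The loops that use an edge of $Z_j$ but none of a later set have length $\lesssim j+1$ and total weight $\lesssim2^{-j}$. Therefore \eqref{eq:quad} gives
\begin{equation}\label{eq:ze}
 |\langle\alpha,z_e\rangle|\lesssim\sum_{j\ge0}2^{-j}(j+1)^2\lesssim1 .
\end{equation}

\emph{Step 3: The isoperimetric inequality}. Let $\gamma$ be a closed path and $y_Q\coloneqq\sum_{e\in\gamma}c_{Q,e}$. The chain $y_Q$ is closed, because the increments of $B_Qf_a$ along $\gamma$ add up to zero. It is supported on boundedly many edges, so $|\langle\alpha,y_Q\rangle|\lesssim\|y_Q\|$ by \eqref{eq:flow} and \eqref{eq:quad}. Since $\gamma=\sum_Qy_Q-\sum_{e\in\gamma}z_e$, we conclude from \eqref{eq:sumc} and \eqref{eq:ze} that
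\begin{equation}\label{eq:lin}
 |\langle\alpha,\gamma\rangle|\lesssim|\gamma| .
\end{equation}

\emph{Step 4: Conclusion}. Let $\gamma=(R_0,\dots,R_m=R_0)$ be an $18$-bi-Lipschitz embedded cycle. The functions
\[
 u(R_j)\coloneqq\frac m{36\pi}\cos\frac{2\pi j}m,\qquad v(R_j)\coloneqq\frac m{36\pi}\sin\frac{2\pi j}m
\]
are $1$-Lipschitz for $\varrho$, and we extend them to $\cW$ with the same constant. Then $\langle\alpha,\gamma\rangle$ is the area of a regular $m$-gon of circumradius $m/(36\pi)$. So \eqref{eq:lin} gives $m^2\lesssim m$, and Proposition~\ref{prop:HM} shows that $\cW$ is hyperbolic.\qed

\appendix
\section{Hardy's inequality}\label{app}

The first condition below is modeled on the visual boundary condition of Koskela and Lehrb\"ack~\cite{KL}. We write $\mathcal H^{d-1}_\infty$ for Hausdorff content.

\begin{proposition}\label{prop:hardy}
Inequality \eqref{eq:H} holds for all $p\in(1,\infty)$ in each of the following cases.
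\begin{enumerate}
\item There is $C$ such that every $Q\in\cD$ is contained in a $C$-John domain $\Omega\subseteq O\cap CQ$ with $\mathcal H^{d-1}_\infty(D\cap\partial\Omega)\ge\ell(Q)^{d-1}/C$.
\item The set $O$ is a planar Jordan domain and $D$ is a finite union of non-degenerate closed arcs.
\end{enumerate}
If in \textup{(ii)} there is only one arc, then $Q_0$ can be chosen such that the constant in \eqref{eq:H} depends only on $p$.
\end{proposition}

\begin{proof}
Let $f$ vanish near $D$, put $G\coloneqq\one_O|\nabla f|$, and fix $r\in(1,p)$. It suffices to prove
\begin{equation}\label{eq:locP}
 |f_Q|\lesssim\ell(Q)\Big(\ell(Q)^{-d}\int_{CQ}G^r\Big)^{1/r}\qquad(Q\in\cD).
\end{equation}
Indeed, the right-hand side is $\lesssim\ell(Q)\inf_QM(G^r)^{1/r}$, and \eqref{eq:H} follows from the maximal theorem on $\rL^{p/r}$. We abbreviate $\ell\coloneqq\ell(Q)$.

(i) For $x\in D\cap\partial\Omega$ the potential estimate on John domains~\cite{Bo}, applied at points that tend to $x$, gives
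\[
 |f_Q|\lesssim\int_\Omega G(y)|x-y|^{1-d}\dd y .
\]
By Frostman's lemma there is a probability measure $\mathfrak m$ on $D\cap\partial\Omega$ with $\mathfrak m(B(y,t))\lesssim(t/\ell)^{d-1}$ for all balls. Integrating against $\mathfrak m$ yields $|f_Q|\lesssim\sum_{j\ge-C}\int_\Omega Gw_j$, where
\[
 w_j(y)\coloneqq(2^{-j}\ell)^{1-d}\,\mathfrak m(B(y,2^{-j}\ell)).
\]
We have $\|w_j\|_\infty\lesssim\ell^{1-d}$ and $\|w_j\|_1\lesssim2^{-j}\ell$. Hence $\|w_j\|_{r'}\lesssim2^{-j/r'}\ell^{1-d/r}$, and H\"older's inequality gives \eqref{eq:locP}.

(ii) Let $\Phi$ be a conformal map of the unit disc onto $O$ with $\Phi(0)\in Q_0$. It extends to a homeomorphism of the closures, and $J\coloneqq\Phi^{-1}(D)$ is a finite union of arcs. The constants below depend on the length of the shortest one. For a single arc we choose $\Phi$, and then $Q_0$, such that this length is at least $\pi$.

Let $Q\in\cD$. Then $Q$ is an ancestor of cubes that converge to a point $\Phi(\zeta)$ with $\zeta\in J$. By Koebe's theorem and stability of geodesics, $Q$ lies within bounded $k$-distance of $\Phi(\tau\zeta)$ for some $\tau\in[0,1)$. The automorphism of the disc that fixes $\pm\zeta$ and sends $\tau\zeta$ to $0$ does not shorten arcs of length at most $\pi$ with endpoint $\zeta$. So the image of $J$ contains an arc of length $\gtrsim1$. Given $\eps>0$, a further automorphism that moves $0$ by a bounded hyperbolic distance shrinks the complement of this arc to length at most $\eps$. We obtain a conformal map $\Psi$ of the disc onto $O$ such that $z\coloneqq\Psi(0)$ has bounded $k$-distance from $Q$ and $\Psi^{-1}(\partial O\setminus D)$ lies in an arc of length $\eps$.

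Let $\xi\in\partial O$ be a nearest point to $z$ and write $\delta\coloneqq\delta(z)$. For $t\in(\delta/2,\delta)$ the circle $\partial B(\xi,t)$ meets the segment $[\xi,z]$ at a point $z_t\in B(z,\delta/2)$. It also meets the connected set $\partial O$. Let $\beta_t$ be the counterclockwise arc of this circle from $z_t$ to the first point of $\partial O$, and let $F$ be the Borel set of those $t$ for which $\beta_t$ ends outside $D$. The family $\{\beta_t:t\in F\}$ has modulus at least $|F|/(2\pi\delta)$. By the Schwarz lemma $|\Psi^{-1}(z_t)|\le1/2$, so the curves $\Psi^{-1}(\beta_t)$, $t\in F$, cross a fixed ring with radii $\eps$ and $1/2$. Conformal invariance of the modulus gives
\[
 \frac{|F|}{2\pi\delta}\le\frac{2\pi}{\log(1/(2\eps))}.
\]
We fix the absolute constant $\eps$ such that $|F|\le\delta/4$.

For almost every $t\notin F$ we can integrate along the circle up to $D$. This gives $|f|\le\int_{\partial B(\xi,t)}G\dd\mathcal H^1$ almost everywhere on the arc of length $\delta/4$ centered at $z_t$. These arcs fill a set $A\subseteq B(z,3\delta/4)$ with $|A|\gtrsim\delta^2$, and integration in $t$ yields $\int_A|f|\le\delta\int_{B(\xi,\delta)}G$. Finally, $\delta\approx\ell$, and the Poincar\'e inequality along a bounded chain of Whitney cubes compares $f_Q$ with the mean of $f$ on $A$. We arrive at $|f_Q|\lesssim\ell^{-1}\int_{CQ}G$, which implies \eqref{eq:locP}.
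\end{proof}

\end{document}
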